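\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=24mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\DeclareMathOperator{\bind}{bind}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\one}{\mathbf 1}
\newcommand{\sm}{\setminus}

\title{\Large\bfseries The binding number of $K_5$-free graphs\\ and the exact range of Brandt's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\vspace{-3em}

\begin{abstract}
Brandt conjectured that $K_k$-free graphs have binding number at most $k-2$ when $k$ is large. Lin and Yang proved this for $k\ge6$, and it is false for $k=3$ and $k=4$. We settle the remaining case: every $K_5$-free graph has binding number at most $3$, and this is sharp. We also show that every $K_4$-free graph has binding number less than $9/4$. Both bounds follow from sharp conditions on the neighborhoods of independent sets that force a $K_4$ or a $K_5$. These extend the triangle theorem of Robertshaw and Woodall.
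\end{abstract}

\textbf{Keywords:} Binding number; $K_5$-free graph; Brandt's conjecture; Neighborhoods of independent sets

\textbf{MSC 2020:} 05C35; 05C69.

\section{Introduction}

Graphs in this paper are finite and simple. For $S\subseteq V(G)$, let $N_G(S)$ be the set of vertices that have a neighbor in $S$. Woodall~\cite{Woodall} defined the binding number of a nonempty graph $G$ as
\[
\bind(G)=\min\left\{\frac{|N_G(S)|}{|S|}:\ \varnothing\ne S\subseteq V(G),\ N_G(S)\ne V(G)\right\}.
\]
Answering a question of Woodall, Shi~\cite{Shi} showed that $\bind(G)\ge3/2$ forces a triangle. For larger cliques, balanced complete $(k-1)$-partite graphs show that $\bind(G)\ge k-2$ does not force a $K_k$. Brandt~\cite{Brandt} (see also~\cite{Goddard}) conjectured that no $K_k$-free graph does better once $k$ is large. Lin and Yang recently confirmed this.

\begin{theorem}[Lin and Yang~\cite{LY}]\label{thm:LY}
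If $k\ge6$ and $G$ is a nonempty $K_k$-free graph, then $\bind(G)\le k-2$.
\end{theorem}

For $k\ge7$ this also follows from a later minimum degree theorem of Hou and Wang~\cite{HW}. The bound fails for $k=3$, since $\bind(C_5)=4/3$. It fails for $k=4$ as well: Lyle and Goddard~\cite{LG} found $K_4$-free graphs with binding numbers tending to $(3+\sqrt{33})/4\approx2.186$. They also proved the upper bounds $(5+\sqrt{91})/6\approx2.423$ for $k=4$ and $24/7\approx3.429$ for $k=5$. Lemma~2.6 and Theorem~4.1 of~\cite{LY} imply the better bounds $12/5$ and $16/5$. Thus $k=5$ is the one clique order for which Brandt's bound was undecided. We decide it.

\begin{theorem}\label{thm:main}
Let $G$ be a nonempty graph.\\
{\rm (i)} If $G$ is $K_5$-free, then $\bind(G)\le3$, and this bound is sharp.\\
{\rm (ii)} If $G$ is $K_4$-free, then $\bind(G)<9/4$.
\end{theorem}

Together with Theorem~\ref{thm:LY}, part (i) shows that for $k\ge3$ the bound $k-2$ holds for all $K_k$-free graphs if and only if $k\ge5$. Part (ii) places the supremum for $k=4$ between $2.186$ and $2.25$. We do not determine its exact value.

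We deduce Theorem~\ref{thm:main} from a stronger statement about independent sets. Its model is the following result, which is the only external theorem used in our proofs.

\begin{theorem}[{Robertshaw and Woodall~\cite[Theorem 4]{RW}}]\label{thm:RW}
Every triangle-free graph $G$ of order $n\ge1$ has a nonempty independent set $Y$ with $|N_G(Y)|\le(n+|Y|)/3$.
\end{theorem}

Caro (see~\cite{RW}) suggested that $K_k$-free graphs satisfy the same statement with the bound $(k-2)(n+|Y|)/k$. Lyle and Goddard~\cite{LG} disproved this. We show that an extension to $k=4$ and $k=5$ does hold if the coefficient of $|Y|$ is kept at $1/3$.

\begin{theorem}\label{thm:ind}
Let $k\in\{4,5\}$. Every $K_k$-free graph $G$ of order $n\ge1$ has a nonempty independent set $Y$ with
\[
|N_G(Y)|\le\Bigl(1-\frac{4}{3(k-1)}\Bigr)n+\frac{|Y|}{3}.
\]
In a balanced complete $(k-1)$-partite graph, no such set satisfies the inequality strictly.
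\end{theorem}

The case $k=5$ has many extremal graphs. At the end of the paper we check that the join of any Andr\'asfai graph with a copy of itself has binding number exactly $3$. So a proof for $k=5$ has to be exact on an infinite family of graphs that are not $4$-colorable.

As in~\cite{LY}, we pass to the complement, take an edge-minimal counterexample, and compare the private cliques of a maximum independent set with a maximum clique $Q$. The count behind private cliques goes back to Fajtlowicz~\cite{Faj}, and related arguments for dense $K_4$-free graphs appear in Lyle~\cite{Lyle}. The main new step for $k=5$ is a reduction to $k=4$: we delete $Q$, make its neighborhood a clique, and lower the weights on that neighborhood. This resembles reductions for the independence number such as the struction~\cite{EHW}.

We write $\alpha(H)$ for the independence number of $H$, $N(v)$ and $N[v]$ for open and closed neighborhoods, and $N[S]=\bigcup_{v\in S}N[v]$. Two vertices are \emph{nonadjacent} if they are distinct and not joined. A vertex is \emph{complete} to a set if it is adjacent to all of its members. The indicator function of a set $X$ is $\one_X$.

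Section~\ref{sec:prelim} restates the problem for weighted graphs. Section~\ref{sec:private} studies how private cliques meet a maximum clique. Section~\ref{sec:main} proves two auxiliary theorems and derives Theorems~\ref{thm:main} and~\ref{thm:ind} from them.

\section{Preliminaries}\label{sec:prelim}

A \emph{weighted graph} is a graph $H$ on a vertex set $V$ with a positive rational weight on each vertex. In a weighted graph, $|X|$ denotes the total weight of a set $X$, while $\#X$ denotes its cardinality. We put $|H|=|V|$. For a nonempty clique $Y$, let
\[
\Gamma(Y)=\bigcap_{v\in Y}N[v].
\]
This set contains every clique that contains $Y$. We call $H$ \emph{light} if
\begin{equation}\label{eq:light}
|\Gamma(Y)|+\tfrac13|Y|<2\qquad\text{for every nonempty clique }Y.
\end{equation}
In a light graph, closed neighborhoods have weight less than $2$ and cliques have weight less than $3/2$. Lightness is preserved by deleting vertices or edges and by lowering weights. Our aim is to show that a light graph with $\alpha(H)\le q$ has $|H|<3q/2$ for $q\le4$.

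\begin{lemma}\label{lem:two}
If $H$ is light and $\alpha(H)\le2$, then $|H|<3$.
\end{lemma}
\begin{proof}
We may assume that $H$ is nonempty. Replace each vertex by a clique whose order is proportional to its weight, and join the cliques of adjacent vertices completely. The complement of this graph is triangle-free. The independent set given by Theorem~\ref{thm:RW} projects to a clique $Y$ of $H$ with $|H|-|\Gamma(Y)|\le(|H|+|Y|)/3$. By \eqref{eq:light}, $2|H|/3<2$.
\end{proof}

For $q\in\{3,4\}$, call $H$ \emph{$q$-critical} if $H$ is light, $|H|=3q/2$, $\alpha(H)\le q$, and $\alpha(H-e)>q$ for every edge $e$. If some light graph has $\alpha(H)\le q$ and $|H|\ge3q/2$, then scaling the weights down and deleting edges produces a $q$-critical graph.

For a nonempty independent set $I$, define
\[
P(I)=V\sm N[I],\qquad \eta(I)=\sum_{v\in I}|N[v]|-|N[I]|.
\]
We omit braces, writing $P(u,v)$ for $P(\{u,v\})$, and so on. A vertex that lies in $r\ge1$ of the sets $N[v]$, $v\in I$, contributes $r-1$ times its weight to $\eta(I)$. In particular, $\eta(u,v)=|N(u)\cap N(v)|$.

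\begin{lemma}\label{lem:P}
Let $H$ be $q$-critical and let $I$ be a nonempty independent set. Then
\[
\alpha(H[P(I)])\le q-\#I\qquad\text{and}\qquad |P(I)|>\tfrac32q-2\,\#I+\eta(I).
\]
In particular, $\alpha(H)=q$, and $P(I)$ is a nonempty clique when $\#I=q-1$.
\end{lemma}
\begin{proof}
The union of $I$ with an independent subset of $P(I)$ is independent, which gives the first inequality. The second follows from $|N[I]|<2\,\#I-\eta(I)$. Since $q\le4$, it shows that $P(I)\ne\varnothing$ whenever $\#I<q$.
\end{proof}

\section{Private cliques and auxiliary lemmas}\label{sec:private}

Throughout this section $H$ is $q$-critical, with $q\in\{3,4\}$.

Let $S=\{v_1,\dots,v_q\}$ be independent. Then $N[S]=V$. The \emph{private cliques} $P_i=P(S\sm\{v_i\})$ are pairwise disjoint, and $v_i\in P_i$. Let $h$ be the weight of the set of vertices with at least three neighbors in $S$. We have $2q>\sum_i|N[v_i]|\ge2|H|-\sum_i|P_i|+h$, so
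\begin{equation}\label{eq:count}
\sum_{i=1}^q|P_i|>q+h.
\end{equation}

Fix a clique $Q$ of maximum weight and put $a=|Q|$. By \eqref{eq:count} and lightness,
\[
1<a<\tfrac32.
\]
For every nonempty $Y\subseteq Q$ we have $Q\subseteq\Gamma(Y)$, and hence
\begin{equation}\label{eq:out}
|\Gamma(Y)\sm Q|<2-a-\tfrac13|Y|.
\end{equation}
In particular, $|N(w)\sm Q|<2-a$ for $w\in Q$. Taking $Y=K\cap Q$, we also get
\begin{equation}\label{eq:meet}
|K|<2-a+\tfrac23|K\cap Q|\qquad\text{for every clique $K$ that meets $Q$.}
\end{equation}

For $v\notin Q$, let
\[
Q_v=Q\sm N(v),\qquad y(v)=|Q_v|,\qquad b(v)=|Q\cap N(v)|=a-y(v).
\]
The set $Q_v$ is nonempty, and $\eta(v,w)\ge b(v)$ for each $w\in Q_v$. Two nonadjacent vertices $u,v\notin Q$ are \emph{partners} if $Q\subseteq N(u)\cup N(v)$. In that case $y(u)\le b(v)$, or equivalently $y(u)+y(v)\le a$.

Let $u,v$ be nonadjacent and let $z\notin Q$. If $q=3$, Lemma~\ref{lem:P} gives
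\begin{equation}\label{eq:q3}
|P(v)|>\tfrac52,\qquad \eta(u,v)<|P(u,v)|-\tfrac12\le a-\tfrac12,\qquad b(z)<a-\tfrac12,\qquad y(z)>\tfrac12.
\end{equation}
If $q=4$ and $T$ is an independent triple, Lemmas~\ref{lem:two} and~\ref{lem:P} give
\begin{equation}\label{eq:q4}
|P(v)|>4,\qquad \eta(u,v)<|P(u,v)|-2<1,\qquad \eta(T)<|P(T)|\le a.
\end{equation}

The next observation is essentially \cite[Lemma 3.3]{LY}.

\begin{lemma}\label{lem:edge}
If $v\notin Q$ is adjacent to $w\in Q$, then there is an independent $q$-set $S$ disjoint from $Q$ with $N(w)\cap S=\{v\}$.
\end{lemma}
\begin{proof}
The graph $H-vw$ has an independent $(q+1)$-set, which contains $v$ and $w$. Delete $w$ from it.
\end{proof}

The next three lemmas concern $q=3$.

\begin{lemma}\label{lem:few}
Let $q=3$ and $z\notin Q$, and let $Y\subseteq Q_z$ be nonempty with $y(z)-|Y|/3\le1/2$. Then $P(z)\sm\Gamma(Y)$ contains two nonadjacent vertices, and the set $O=(P(z)\cap\Gamma(Y))\sm Q$ satisfies
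\[
|O|<1-a+y(z)-\tfrac13|Y|.
\]
\end{lemma}
For $Y=Q_z$, the hypothesis is $y(z)\le3/4$ and $O$ is the set of partners of $z$.
\begin{proof}
By \eqref{eq:out} and \eqref{eq:q3}, $|P(z)\sm\Gamma(Y)|>5/2-y(z)-(2-a-|Y|/3)\ge a$. So this set contains nonadjacent vertices $r_1,r_2$. The sets $Y_i=Y\sm N(r_i)$ are nonempty, and they are disjoint because $\alpha(H)=3$. Let $M=Y\sm(Y_1\cup Y_2)$, so that $M\subseteq N(r_1)\cap N(r_2)$.

The clique $P(z,r_i)$ contains $Y_i$, so it lies in $\Gamma(Y_i)$. Hence $P(z)$ is covered by $\Gamma(Y_1)$, $\Gamma(Y_2)$ and $N(r_1)\cap N(r_2)$. The first two of these sets both contain $O$. Comparing weights outside $Q$, we obtain
\[
\tfrac52-y(z)<2(2-a)-\tfrac13(|Y|-|M|)-|O|+\bigl(a-\tfrac12-|M|\bigr),
\]
which gives the bound.
\end{proof}

\begin{lemma}\label{lem:third}
Let $q=3$. If $z,z'$ are partners and $s\in P(z,z')$, then $b(s)>3/2-2\max\{y(z),y(z')\}$.
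\end{lemma}
\begin{proof}
Note that $s\notin Q$. Suppose the inequality fails, and let $Y=Q_z\sm N(s)$. Then $|Y|\ge y(z)-b(s)\ge3y(z)-3/2>0$, so Lemma~\ref{lem:few} applies. The clique $P(z,s)$ meets $Q$ in $Y$, so it lies in $Y\cup O$. Thus $|P(z,s)|<1-a+5y(z)/3$, and the same holds for $z'$. The private cliques of $\{z,z',s\}$ therefore have total weight less than $2-2a+5a/3+a<3$, contrary to \eqref{eq:count}.
\end{proof}

For $q=3$, call an independent triple disjoint from $Q$ \emph{splitting} if all three of its private cliques meet $Q$. Equivalently, no two of its vertices are partners.

\begin{lemma}\label{lem:split}
Let $q=3$. Every private clique $P_i$ of a splitting triple satisfies $|P_i\sm Q|>3/2-a$.
\end{lemma}
\begin{proof}
Let the triple be $\{v_1,v_2,v_3\}$. Put $A_i=P_i\sm Q$ and choose $w_i\in P_i\cap Q$, so that $A_i\subseteq N(w_i)$. We prove the bound for $A_3$.

Suppose first that some vertex $z$ lies in $P(w_1,v_3)\cap P(w_2,v_3)$. The clique $P(w_2,v_3)$ contains $A_1\sm N(w_2)$, so this set lies in $N(z)\cap N(w_1)$ and has weight less than $a-1/2$. The rest of $A_1\cup A_2$ lies in $N(w_2)\sm Q$. Hence $|A_1|+|A_2|<3/2$, and \eqref{eq:count} gives $|A_3|>3-a-3/2$.

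Otherwise $P(w_2,v_3)\subseteq N(w_1)\sm Q$. By \eqref{eq:q3}, $1/2+b(v_3)<2-a$, so $|P_3\cap Q|\le b(v_3)<3/2-a$. Since $|P_3|>3-2a$ by \eqref{eq:count}, we again have $|A_3|>3/2-a$.
\end{proof}

The last two lemmas concern $q=4$.

\begin{lemma}\label{lem:net}
Let $q=4$. At most two private cliques of an independent $4$-set disjoint from $Q$ meet $Q$.
\end{lemma}
\begin{proof}
Let the set be $\{v_1,\dots,v_4\}$, and suppose that $w_j\in P_j\cap Q$ for $j=1,2,3$. Put $A_i=P_i\sm Q$, $T=\{v_1,v_2,v_3\}$ and $Z=\{w_1,w_2,w_3\}$. Let $X$ be the set of vertices outside $N[Z]$ with at most one neighbor in $T$. Then
\[
\Bigl(\one_{P_4}+\sum_{j=1}^3\one_{N[v_j]}\Bigr)+\Bigl(\one_X+\sum_{j=1}^3\one_{N[w_j]}\Bigr)\ge2+2\cdot\one_Q .
\]
Indeed, the first bracket is at least $1$ everywhere. The second equals $3$ on $Q$, and it vanishes only at vertices with at least two neighbors in $T$. Summing with weights gives $12+|P_4|+|X|>12+2a$. Thus $|X|>a$, and $X$ contains nonadjacent vertices $x_1,x_2$.

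The cliques $K_j=P((T\sm\{v_j\})\cup\{w_j\})$, $j=1,2,3$, cover $X$, so we may assume that $x_1\in K_1$ and $x_2\in K_2$. Then $\{x_1,x_2,v_3\}$ is independent, and the clique $P(x_1,x_2,v_3)$ contains $w_2$.

Let $u\in(A_1\cup A_4)\sm N(w_2)$. This vertex is outside that clique and outside $N[v_3]$, so $u\in N[x_1]\cup N[x_2]$. If $u\notin N(w_1)$, then $u\in A_4$, and so $u\in K_1\cap K_2\subseteq N[x_1]\cap N[x_2]$. In either case $u$ lies in at least two of $N[x_1],N[x_2],N[w_1]$. Since $A_2\subseteq N(w_2)$ and $A_3\subseteq N(w_3)$, inequality \eqref{eq:count} gives
\[
\eta(x_1,x_2,w_1)\ge\sum_{i=1}^4|A_i|-|N(w_2)\sm Q|-|N(w_3)\sm Q|>(4-a)-2(2-a)=a,
\]
contrary to \eqref{eq:q4}.
\end{proof}

\begin{lemma}\label{lem:partner}
Let $q=4$. Every vertex $v\notin Q$ with a neighbor in $Q$ has a partner.
\end{lemma}
\begin{proof}
Fix $w\in N(v)\cap Q$. Consider pairs $(S,Z)$ in which $S$ is an independent $4$-set disjoint from $Q$ with $N(w)\cap S=\{v\}$, $w\in Z\subseteq Q$, and no vertex of $S$ has two neighbors in $Z$. Lemma~\ref{lem:edge} gives such a pair with $Z=\{w\}$. Put $J=S\cap N[Z]$. Choose the pair with $\#Z$ maximum and, subject to this, with $\#J$ minimum.

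Every vertex of $Z$ has a neighbor in $J$, so $\#Z\le\#J$. Every other vertex of $Q$ also has a neighbor in $J$, since otherwise it could be added to $Z$. As $Q$ is a maximal clique, $\#J\ge2$. Hence $Z\ne\{w\}$, and $\#Z\ge2$.

For each $u\in J$, the private clique of $u$ lies in $N[Z]$. For $u=v$ this holds because that clique contains $w$. For $u\ne v$, a vertex of the clique outside $N[Z]$ could replace $u$ in $S$ and make $J$ smaller. If $\#J>\#Z$, the four private cliques therefore have total weight at most
\[
a+(2-a)\,\#Z+(3-\#Z)a=4a-(2a-2)\,\#Z\le4,
\]
contrary to \eqref{eq:count}. So $\#J=\#Z$, and the vertices of $Z$ lie in distinct private cliques. Lemma~\ref{lem:net} gives $\#J=2$. The vertex of $J\sm\{v\}$ is a partner of $v$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We treat independence numbers three and four in turn.

\begin{theorem}\label{thm:three}
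If $H$ is light and $\alpha(H)\le3$, then $|H|<9/2$.
\end{theorem}
\begin{proof}
Otherwise we may assume that $H$ is $3$-critical. We use the notation of Section~\ref{sec:private}.

\smallskip\noindent\textbf{Case 1:} There is no splitting triple.

Let $v\notin Q$ have a neighbor $w\in Q$, and take $S$ from Lemma~\ref{lem:edge}. Two vertices of $S$ are partners. One of them is adjacent to $w$, so it is $v$. By \eqref{eq:q3},
\begin{equation}\label{eq:half}
b(v)>\tfrac12\qquad\text{whenever }b(v)>0.
\end{equation}

We next show that $b(z)\le3/4$ for every $z\notin Q$. Suppose that $b(z)>3/4$. Then $y(z)<3/4$, and Lemma~\ref{lem:few} gives an independent triple $\{z,r,r'\}$ disjoint from $Q$ in which neither $r$ nor $r'$ is a partner of $z$. So $r$ and $r'$ are partners. Then $P(r,r')\subseteq N[z]\sm Q$, and \eqref{eq:q3} gives $\eta(r,r')<3/2-b(z)<3/4$.

Choose $w\in Q_z\sm N(r)$ and $w'\in Q_z\sm N(r')$. The cliques $K=P(z,w)$ and $K'=P(z,w')$ contain $r$ and $r'$, respectively, so $|K\cap K'|<3/4$. Each has weight greater than $1/2+b(z)>5/4$. They intersect, because $K\sm K'\subseteq N(w')\sm Q$ has weight less than $1$. But now
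\[
|\Gamma(K\cap K')|+\tfrac13|K\cap K'|\ge|K|+|K'|-\tfrac23|K\cap K'|>2,
\]
contrary to \eqref{eq:light}.

Since $|V\sm Q|>3$, Lemma~\ref{lem:two} gives an independent triple $\{z,z',s\}$ disjoint from $Q$. We may assume that $z,z'$ are partners. Let $A$ be the set of vertices outside $Q$ that lie in a private clique $P(u,v)$ of this triple.

Every vertex of $A$ has a neighbor in $Q$. If $u,v$ are not partners, this holds because the clique $P(u,v)$ meets $Q$. If they are partners, then $y(u),y(v)\le3/4$, and Lemma~\ref{lem:third} applies. By \eqref{eq:half}, $b(x)>1/2$ for all $x\in A$, including $x=s$. The three private cliques meet $Q$ only inside $Q_s$, and $y(s)<a-1/2<1$. So \eqref{eq:count} gives $|A|>2$.

Give each edge the product of the weights of its ends. Counted from $A$, the edges between $A$ and $Q$ have total weight greater than $1$. Counted from $Q$, they have total weight less than $a(2-a)\le1$. This is a contradiction.

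\smallskip\noindent\textbf{Case 2:} There is a splitting triple $S=\{v_1,v_2,v_3\}$.

Choose $w_i\in P_i\cap Q$ and put $Z=\{w_1,w_2,w_3\}$. Let $L=V\sm N[Z]$, and let $D$ be the set of vertices outside $Q$ with at least two neighbors in $Z$. Define
\[
A=(P_1\cup P_2\cup P_3)\sm Q,\qquad B_i=P_i\sm(Q\cup D),\qquad d=|D|,\qquad d_1=|D\cap A|.
\]
Since $|N[Z]|<a+3(2-a)-d$, we have
\begin{equation}\label{eq:L}
|L|>2a-\tfrac32+d.
\end{equation}
As $P_i\subseteq N[w_i]$, every vertex of $L$ has at least two neighbors in $S$. The clique $B_i$ contains $v_i$. For $\{i,j,\ell\}=\{1,2,3\}$ it lies in both of the cliques $P_i$ and $P(w_j,v_\ell)$, so
\begin{equation}\label{eq:GB}
P_i\cup P(w_j,v_\ell)\subseteq\Gamma(B_i).
\end{equation}
For $x\in L$, let $C_x=P(x)\sm(Q\cup D)$. Any two vertices of $C_x$ have a common non-neighbor $w\in Z$, and so they lie in the clique $P(x,w)$. Thus $C_x$ is a clique, and
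\begin{equation}\label{eq:C}
a\ge|C_x|>\tfrac52-a+b(x)-d.
\end{equation}

\begin{claim}\label{cl:twice}
Every vertex of $L$ lies in at least two of $\Gamma(B_1),\Gamma(B_2),\Gamma(B_3)$.
\end{claim}
\begin{proof}
Otherwise, by symmetry, some $x\in L$ has non-neighbors $t_1\in B_1$ and $t_2\in B_2$. Both lie in $C_x$, so $C_x\subseteq N[t_1]\cap N[t_2]$. We check that
\[
\one_{N[t_1]}+\one_{N[t_2]}+\one_{N[v_3]}+\one_{N(v_1)\cap N(v_2)}\ge1+\one_L+\one_{C_x}.
\]
A vertex counted by neither of the last two terms on the left lies in $P_1\cup P_2$. It is then outside $L$, and it is counted by one of the first two terms. This proves the inequality except on $L\sm C_x$.

So let $u\in L$. We use \eqref{eq:GB} to show that $u$ is counted twice. If $u\notin N(v_3)$, then $u\in N[t_1]\cap N[t_2]$. If $u\in N(v_3)\sm N(v_2)$, then $u\in P(w_3,v_2)\subseteq N[t_1]$. The case $u\in N(v_3)\sm N(v_1)$ is symmetric. In the remaining case the last two terms count $u$.

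Summing with weights and using \eqref{eq:q3}, \eqref{eq:L} and \eqref{eq:C}, we get
\[
6+a-\tfrac12>\tfrac92+\bigl(2a-\tfrac32+d\bigr)+\bigl(\tfrac52-a-d\bigr)=\tfrac{11}2+a,
\]
a contradiction.
\end{proof}

\begin{claim}\label{cl:small}
We have $a<5/4$ and $d<3-9a/4$. Moreover, $|(N(w_i)\cap N(w_j))\sm Q|<3/2-a$ for $i\ne j$.
\end{claim}
\begin{proof}
Let $M=Q\sm(P_1\cup P_2\cup P_3)$, and define $e$ by $|A|=3-a+e$. Then \eqref{eq:count} says that $|M|+h<e$.

Let $u$ be a vertex in none of the sets $\Gamma(B_i)$. By \eqref{eq:GB}, $u$ lies in no $P_i$. If $u\notin Q$ and $u\notin N(v_\ell)$, then \eqref{eq:GB} also shows that $u$ is adjacent to both vertices of $Z\sm\{w_\ell\}$. So $u$ lies in $M$, or has three neighbors in $S$, or lies in $D\sm A$. These vertices therefore have total weight less than $e+d-d_1$. By \eqref{eq:light}, Claim~\ref{cl:twice} and \eqref{eq:L},
\[
6-\tfrac13(3-a+e-d_1)>\sum_{i=1}^3|\Gamma(B_i)|>\tfrac92+\bigl(2a-\tfrac32+d\bigr)-(e+d-d_1).
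\]
This simplifies to
\begin{equation}\label{eq:d1}
d_1-e<3-\tfrac52a.
\end{equation}

Applying \eqref{eq:out} to the sets $P_i\cap Q$ gives $3-a+e<3(2-a)-(a-|M|)/3$. As $|M|<e$, it follows that $e<9/2-7a/2$. Now \eqref{eq:d1} gives $0\le d_1<15/2-6a$, so $a<5/4$.

Next, $3(2-a)>\sum_i|N(w_i)\sm Q|\ge|A\cup D|+|D|=3-a+e+2d-d_1$. With \eqref{eq:d1}, this gives $d<3-9a/4$.

For the last assertion it suffices to bound $D_{12}=(N(w_1)\cap N(w_2))\sm Q$. By \eqref{eq:L}, $|L|>a-1/2>\eta(v_1,v_2)$. So some $z\in L$ is nonadjacent to $v_1$ or to $v_2$. By \eqref{eq:GB}, $z\in\Gamma(B_3)$, and hence $|B_3|\le\eta(z,w_3)<a-1/2$. The set $(N(w_1)\cup N(w_2))\sm Q$ contains the disjoint sets $A\sm B_3$ and $D_{12}\sm A$. Therefore
\[
2(2-a)>|A\sm B_3|+|D_{12}\sm A|+|D_{12}|>\tfrac72-2a+e+2|D_{12}|-d_1.
\]
By \eqref{eq:d1}, $|D_{12}|<7/4-5a/4<3/2-a$.
\end{proof}

Fix $x\in L$. By \eqref{eq:C} and Claim~\ref{cl:small}, $b(x)<2a-5/2+d<1/2$. So $x$ has no partner, by \eqref{eq:q3}. Since $|P(x)\sm Q|>5/2-a>a$, there is an independent triple $\{x,r,r'\}$ disjoint from $Q$. For any such triple, \eqref{eq:count} gives
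\begin{equation}\label{eq:rr}
|P(x,r)\sm Q|+|P(x,r')\sm Q|>3-a-y(x)=3-2a+b(x)>d.
\end{equation}
The two sets on the left are disjoint, so one of them, say the second, contains a vertex outside $D$. Replacing $r$ by this vertex, we may assume that $r\notin D$.

Let $t$ be any vertex of $P(x,r')\sm(Q\cup D)$, for example $t=r$. The clique $P(x,t)$ contains two vertices of $Z$. Hence $P(x,t)\sm Q$ lies in $D$, and it has weight less than $3/2-a$ by Claim~\ref{cl:small}. By Lemma~\ref{lem:split}, the triple $\{x,t,r'\}$ is not splitting. Since $x$ has no partner, $t$ is a partner of $r'$. As $P(x,r)\sm Q\subseteq D$, inequality \eqref{eq:rr} shows that the set $O$ of partners of $r'$ satisfies
\[
|O|>3-2a+b(x)-d.
\]
Because $r$ and $r'$ are partners, \eqref{eq:q3} gives $y(r),y(r')<a-1/2<3/4$. Lemma~\ref{lem:few} now gives $|O|<2/3-a/3$, and Lemma~\ref{lem:third} gives $b(x)>5/2-2a$. Thus $d>29/6-11a/3$. Together with $d<3-9a/4$, this forces $a>22/17>5/4$, contrary to Claim~\ref{cl:small}.
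\end{proof}

\begin{theorem}\label{thm:four}
If $H$ is light and $\alpha(H)\le4$, then $|H|<6$.
\end{theorem}
\begin{proof}
Otherwise we may assume that $H$ is $4$-critical. Let $R$ be the set of vertices outside $Q$ that have a neighbor in $Q$. Put $W=Q\cup R$ and $V_0=V\sm W$. If $R=\varnothing$, then $\alpha(H-Q)\le3$, and Theorem~\ref{thm:three} gives $|H|<9/2+a<6$. So $R\ne\varnothing$.

Choose $z_0\in R$ with $\tau=y(z_0)$ minimum. By Lemma~\ref{lem:partner}, each $v\in R$ has a partner, which also lies in $R$. Hence $b(v)\ge\tau$ for all $v\in R$, and in particular $\tau\le a/2$.

Let $U=P(z_0)\sm\Gamma(Q_{z_0})$ and $u=|U|$. A vertex $v\in U\cap R$ would have a non-neighbor $w\in Q_{z_0}$, and then $\eta(z_0,v,w)\ge b(z_0)+b(v)\ge a$, contrary to \eqref{eq:q4}. So $U\subseteq V_0$. It follows that $U\subseteq P(z_0,w)$ for $w\in Q_{z_0}$, and therefore $\alpha(H[U])\le2$. Lemma~\ref{lem:two}, \eqref{eq:out} and \eqref{eq:q4} give
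\begin{equation}\label{eq:u}
3>u>2+a-\tfrac23\tau\ge2+\tfrac23a,\qquad\text{and hence}\qquad\tau>\tfrac32(a-1).
\end{equation}

\begin{claim}\label{cl:R}
Any two nonadjacent vertices of $R$ are partners.
\end{claim}
\begin{proof}
Suppose that $\{v_1,v_2,w\}$ is independent, where $v_1,v_2\in R$ and $w\in Q$. Put
\[
B_i=N(v_i)\cap U,\qquad M=B_1\cap B_2,\qquad K=U\sm(B_1\cup B_2).
\]
The set $K$ lies in $P(v_1,v_2,w)$, so it is a clique. Also $2\tau+|M|\le\eta(v_1,v_2,w)<a$. By \eqref{eq:u},
\begin{equation}\label{eq:M}
|M|<a-2\tau<2-a-\tfrac23\tau<u-2a.
\end{equation}

For nonadjacent $c,c'\in U$, let $m(c,c')=|N(c)\cap N(c')\cap U|$. The sets $U\sm N[c]$ and $U\sm N[c']$ are disjoint cliques. So $U\subseteq N[c]\cup N[c']$ and $m(c,c')\ge u-2a$.

Since $|B_i|<2-\tau$, we have $|U\sm B_i|>a$ by \eqref{eq:u}, so $U\sm B_i$ is not a clique. Let $m_i$ be the maximum of $m(c,c')$ over nonadjacent pairs in $U\sm B_i$. For a pair attaining it, the clique $P(v_i,c,c')$ meets $Q$ in $Q_{v_i}$, and $y(v_i)\le a-\tau$. By \eqref{eq:q4}, \eqref{eq:meet} and \eqref{eq:u},
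\[
|B_i|+m_i\le\eta(v_i,c,c')<|P(v_i,c,c')|<2-a+\tfrac23(a-\tau)<u-\tfrac43a.
\]
Add these inequalities for $i=1,2$ and use $|B_1|+|B_2|\ge u-|K|$. This gives
\begin{equation}\label{eq:mm}
m_1+m_2-|K|<u-\tfrac83a.
\end{equation}
As $m_i\ge u-2a$, we get $|K|>u-4a/3>2-2a/3>1$. By \eqref{eq:q4}, no two nonadjacent vertices are both complete to $K$. Hence $\Gamma(K)$ is a clique.

By \eqref{eq:M}, the set $U\sm(\Gamma(K)\cup M)$ has weight greater than $a$, so it contains nonadjacent vertices $c_1,c_2$. For $j=1,2$, choose a non-neighbor $c_j'\in K$ of $c_j$. Since $c_j\notin M$, the pair $c_j,c_j'$ lies in $U\sm B_1$ or in $U\sm B_2$. Each vertex of $K$ is adjacent to some $c_j$, and it is then a common neighbor of $c_j$ and $c_j'$. Thus $\max\{m_1,m_2\}\ge|K|/2$, and
\[
m_1+m_2-|K|\ge u-2a-\tfrac12|K|\ge u-\tfrac52a,
\]
contrary to \eqref{eq:mm}.
\end{proof}

By Claim~\ref{cl:R}, an independent triple $T\subseteq W$ would lie in $R$, and every vertex of $Q$ would have at least two neighbors in $T$. This would give $\eta(T)\ge a$, contrary to \eqref{eq:q4}. So $\alpha(H[W])\le2$.

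For $v\in R$, let $\varphi(v)$ be the weight of the clique $W\sm N[v]$. This clique meets $Q$ in $Q_v$. We use \eqref{eq:meet}, and then average it with $\varphi(v)\le a$, to obtain
\begin{equation}\label{eq:phi}
\varphi(v)<2-a+\tfrac23y(v),\qquad\varphi(v)<1+\tfrac13y(v).
\end{equation}
The set $V_0\sm N(v)$ lies in $P(v,w)$ for $w\in Q_v$. By \eqref{eq:q4},
\begin{equation}\label{eq:V0}
4-\varphi(v)<|V_0\sm N(v)|<3,
\end{equation}
so $\varphi(v)>1$. If $v'$ is a partner of $v$, the clique $W\sm N[v']$ contains $v$. Hence $|N[v]\cap W|>1$, and therefore
\begin{equation}\label{eq:W}
|W|>2,\qquad |N(v)\cap V_0|<1\quad\text{for all }v\in R.
\end{equation}

We now reduce to Theorem~\ref{thm:three}. Define $\lambda$ by $\lambda|R|=|W|-3/2$. Then $\lambda|R|>1/2$, while $(1-\lambda)|R|=3/2-a$ lies strictly between $0$ and $1/2$. So $1/2<\lambda<1$. Form $H'$ from $H-Q$ by making $R$ a clique and multiplying the weights on $R$ by $\lambda$. We write $\|\cdot\|$ for weight in $H'$. Adjacency refers to $H$ unless stated otherwise.

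We have $\|H'\|=9/2$. An independent set of $H'$ has at most one vertex in $R$, so it extends in $H$ by a vertex of $Q$. Thus $\alpha(H')\le3$. By Theorem~\ref{thm:three}, $H'$ is not light. So $H'$ has a nonempty clique $Y$ whose common closed neighborhood $X\supseteq Y$ in $H'$ satisfies
\begin{equation}\label{eq:viol}
\|X\|+\tfrac13\|Y\|\ge2,\qquad\text{and hence}\qquad\|X\|\ge\tfrac32.
\end{equation}
Let $X_0=X\cap V_0$ and $X_1=X\cap R$. The graphs $H$ and $H'$ have the same edges at vertices of $V_0$.

\begin{claim}\label{cl:X0}
The set $X_0$ is a clique, and every vertex of $R$ is complete to $X_0$.
\end{claim}
\begin{proof}
We begin with two observations. First, if $v\in R$ is complete to $X_0$, then $|X_0|<2-|W|+\varphi(v)$. Therefore $\|X\|<\varphi(v)+1/2-\lambda|R\sm X_1|$. By \eqref{eq:viol} and \eqref{eq:phi}, such a vertex $v$ satisfies
\begin{equation}\label{eq:Y}
|Y|\ge\|Y\|>\tfrac92-3\varphi(v)+3\lambda|R\sm X_1|>\tfrac32-y(v).
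\end{equation}
Second,
\begin{equation}\label{eq:force}
\text{every $v\in X_1$ with $|Y|+b(v)\ge a$ is complete to $X_0$.}
\end{equation}
Indeed, suppose that $x\in X_0$ is nonadjacent to $v$. Then $x,v\notin Y$. Take $w\in Q_v$. Every vertex of $Y$ is adjacent to $x$. It is also adjacent to $v$, unless it is a non-neighbor of $v$ in $R$, in which case it is adjacent to $w$ by Claim~\ref{cl:R}. Hence $\eta(x,v,w)\ge|Y|+b(v)\ge a$, contrary to \eqref{eq:q4}.

If every edge of $H'$ between $Y$ and $X$ were an edge of $H$, then \eqref{eq:viol} would contradict the lightness of $H$. So there are nonadjacent vertices $v\in Y\cap R$ and $v'\in X_1$, and they are partners. The vertex $v$ is complete to $X_0$. Since $b(v')\ge y(v)$, statements \eqref{eq:Y} and \eqref{eq:force} show that $v'$ is complete to $X_0$ as well. One of these two vertices, call it $z$, has $y(z)\le a/2$. By \eqref{eq:phi},
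\[
\varphi(z)<2-\tfrac23a.
\]
Applying \eqref{eq:Y} to $z$ and using \eqref{eq:u}, we get $|Y|+\tau>a$. So by \eqref{eq:force}, every vertex of $X_1$ is complete to $X_0$.

Suppose that $x,x'\in X_0$ are nonadjacent. Both are complete to $(Y\cap V_0)\cup X_1$. Using \eqref{eq:Y} for $z$, together with $3\lambda\ge1-\lambda$, we find
\[
\eta(x,x')\ge\|Y\|+(1-\lambda)|X_1|>\tfrac92-3\varphi(z)+(1-\lambda)|R|>\bigl(2a-\tfrac32\bigr)+\bigl(\tfrac32-a\bigr)>1.
\]
This contradicts \eqref{eq:q4}. So $X_0$ is a clique.

Finally, suppose that $v\in R$ and $x\in X_0$ are nonadjacent. The set $U'=V_0\sm N(z)$ is disjoint from $X$, and $|U'|>2+2a/3$ by \eqref{eq:V0}. Since $X\subseteq N[x]$ and $|X|\ge3/2$, we have $|N[x]\cap U'|<1/2$. By \eqref{eq:W}, $|N(v)\cap U'|<1$. The rest of $U'$ lies in the clique $P(x,v,w)$, where $w\in Q_v$. Hence $2+2a/3<3/2+a$, which contradicts $a<3/2$.
\end{proof}

By Claim~\ref{cl:X0}, the non-neighbors in $W\cup X_0$ of a vertex of $X_0$ all lie in the clique $Q$. Since $\alpha(H[W])\le2$, it follows that $\alpha(H[W\cup X_0])\le2$. Lemma~\ref{lem:two} now gives
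\[
\|X\|\le|X_0|+\lambda|R|=|W\cup X_0|-\tfrac32<\tfrac32,
\]
contrary to \eqref{eq:viol}.
\end{proof}

We return to unweighted graphs, and $|\cdot|$ again denotes cardinality.

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Put $q=k-1$ and give each vertex of $\ov G$ the weight $3q/(2n)$. Then $\alpha(\ov G)\le q$ and the total weight is $3q/2$. By Theorem~\ref{thm:three} or Theorem~\ref{thm:four}, some nonempty clique $Y$ of $\ov G$ violates \eqref{eq:light}. The set $Y$ is independent in $G$, and $\Gamma(Y)=V(G)\sm N_G(Y)$. Therefore
\[
n-|N_G(Y)|+\tfrac13|Y|\ge\frac{4n}{3q},
\]
as required.

In a balanced complete $q$-partite graph, every nonempty independent set $Y$ has $n-|N_G(Y)|=n/q$ and $|Y|\le n/q$. So the left side is at most $4n/(3q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $G$ be a $K_k$-free graph of order $n$, with $k\in\{4,5\}$. Take $Y$ from Theorem~\ref{thm:ind} and let $X=V(G)\sm N_G(Y)$. Then $X\supseteq Y\ne\varnothing$ and $N_G(X)\cap Y=\varnothing$, so
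\[
\bind(G)\le\frac{n-|Y|}{|X|},\qquad\text{where}\quad 3|X|+|Y|\ge\frac{4n}{k-1}.
\]
For $k=5$ this gives $\bind(G)\le3$. For $k=4$ we have $n-|Y|<n-\frac34|Y|\le\frac94|X|$, so $\bind(G)<9/4$.

For sharpness in (i), let $j\ge1$ and let $F$ be the Andr\'asfai graph on $\mathbb Z_{3j-1}$, in which $i$ is adjacent to $i+j,\dots,i+2j-1$. This graph is triangle-free. So the join $G$ of two copies of $F$, obtained by adding all edges between them, is $K_5$-free.

A nonempty set $S$ with $N_G(S)\ne V(G)$ lies in one copy, and $N_F(S)=S+\{j,\dots,2j-1\}$ is a proper subset of $\mathbb Z_{3j-1}$. Adding $\{0,1\}$ to a nonempty proper subset of a cyclic group enlarges it. Hence $|S|+j-1\le|N_F(S)|\le3j-2$, and so $|S|\le2j-1$. It follows that
\[
|N_G(S)|\ge(3j-1)+|S|+j-1\ge3|S|.
\]
Thus $\bind(G)=3$ for every $j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Brandt}
S.~Brandt, \emph{Dense graphs with bounded clique number}, Habilitation thesis, Freie Universit\"at Berlin, 2001.

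\bibitem{EHW}
C.~Ebenegger, P.~L.~Hammer, and D.~de Werra, \emph{Pseudo-Boolean functions and stability of graphs}, Ann. Discrete Math. \textbf{19} (1984), 83--97.

\bibitem{Faj}
S.~Fajtlowicz, \emph{On the size of independent sets in graphs}, Congr. Numer. \textbf{21} (1978), 269--274.

\bibitem{Goddard}
W.~Goddard, \emph{Binding number, cycles, and cliques}, in Graph Theory: Favorite Conjectures and Open Problems---2, Springer, Cham, 2018, pp.~19--25.

\bibitem{HW}
X.~Hou and X.~Wang, \emph{Independence number, clique number, and maximum degree}, arXiv:2611.27126 (2026).

\bibitem{LY}
J.~Lin and H.~Yang, \emph{A sharp bound on the binding number of $K_k$-free graphs and the Brandt conjecture}, arXiv:2610.28536 (2026).

\bibitem{Lyle}
J.~Lyle, \emph{A note on independent sets in graphs with large minimum degree and small cliques}, Electron. J. Combin. \textbf{21}(2) (2014), Paper P2.38.

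\bibitem{LG}
J.~Lyle and W.~Goddard, \emph{The binding number of a graph and its cliques}, Discrete Appl. Math. \textbf{157} (2009), 3336--3340.

\bibitem{RW}
A.~M.~Robertshaw and D.~R.~Woodall, \emph{Triangles and neighbourhoods of independent sets in graphs}, J. Combin. Theory Ser. B \textbf{80} (2000), 122--129.

\bibitem{Shi}
R.~Shi, \emph{The binding number of a graph and its triangle}, Acta Math. Appl. Sin. Engl. Ser. \textbf{2} (1985), 79--86.

\bibitem{Woodall}
D.~R.~Woodall, \emph{The binding number of a graph and its Anderson number}, J. Combin. Theory Ser. B \textbf{15} (1973), 225--255.

\end{thebibliography}
\end{document}
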